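\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
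\newcommand{\id}{\operatorname{id}}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf A short construction of strongly solid\\[0.5ex] $s$-thin II$_1$ factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Krogager and Vaes answered a question of Popa by constructing a nonamenable, strongly solid II$_1$ factor with an $s$-MASA. We give a short proof of their theorem from textbook results. An explicit construction with rank one matrices replaces their random Cayley graphs. A commutator identity for creation operators replaces the deformation/rigidity theory of amalgamated free products. In a separate section, we also shorten the proof of their general theorem on $A$-valued semicircular systems.
\end{abstract}

\section{Introduction}

A maximal abelian subalgebra $A$ of a II$_1$ factor $M$ is an \emph{$s$-MASA} if $L^2(M)$ has a cyclic vector as an $A$-bimodule. Factors containing an $s$-MASA are called \emph{$s$-thin}. Cartan subalgebras are the basic examples of $s$-MASAs, and Popa asked in \cite[Problem 5.1.2]{Po16} for an $s$-thin factor without Cartan subalgebras. Krogager and Vaes found one in \cite{KV16}. Their factor is nonamenable and \emph{strongly solid}, meaning that the normalizer of every diffuse amenable subalgebra generates an amenable von Neumann algebra.

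They use the tracial von Neumann algebra $\Gamma(H,J,A,\tau)''$ that Shlyakhtenko \cite{Sh97} associates with a symmetric bimodule $(H,J)$ over a tracial von Neumann algebra $(A,\tau)$. We keep the lettering of their two theorems. The first one is a general result about this construction.

\begin{letterthm}[\cite{KV16}]\label{thm.A}
Let $(H,J)$ be a weakly mixing symmetric $A$-bimodule with faithful left action. Then $M = \Gamma(H,J,A,\tau)''$ has no Cartan subalgebra. When in addition $H$ is mixing and $A$ is amenable, $M$ is strongly solid.
\end{letterthm}

The second one is the solution of Popa's problem. Let $K$ be a second countable compact group with Haar probability measure $\mu$, and put $A = L^\infty(K,\mu)$. A symmetric probability measure $\nu$ on $K$ defines the symmetric $A$-bimodule
\begin{equation}\label{eq.Hnu}
H_\nu = L^2(K \times K,\mu_1) \; , \quad (a \xi b)(x_0,x_1) = a(x_0) \, \xi(x_0,x_1) \, b(x_1) \; , \quad (J\xi)(x_0,x_1) = \overline{\xi(x_1,x_0)} \; ,
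\end{equation}
where $\mu_1$ is the image of $\mu \times \nu$ under $(x,y) \mapsto (xy,x)$. One calls $\nu$ a \emph{$c_0$ measure} if the convolution operator $\lambda(\nu)$ on $L^2(K)$ is compact. A subset $F \subset K$ is \emph{free} if no nonempty reduced word in the elements of $F$ and their inverses equals $e$.

\begin{letterthm}[\cite{KV16}]\label{thm.B}
There exist a second countable compact group $K$, a closed free subset $F$ that topologically generates $K$, and a symmetric $c_0$ probability measure $\nu$ with support $F \cup F^{-1}$. For every such choice, $M = \Gamma(H_\nu,J,A,\mu)''$ is a nonamenable, strongly solid II$_1$ factor in which $A$ is an $s$-MASA.
\end{letterthm}

The proof of Theorem \ref{thm.B} in \cite{KV16} has two hard parts. The measure $\nu$ is assembled from random Cayley graphs of $\operatorname{PGL}_2(\Z/p\Z)$, using a matrix concentration inequality and girth estimates. Strong solidity is obtained by combining a malleable deformation with the theorem of Vaes \cite{Va13} on normalizers in amalgamated free products, which rests on \cite{IPP05,PV11,Io12}.

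Our main purpose is to replace both parts. We write $\nu$ down explicitly in Theorem \ref{thm.measure}. The $c_0$ property is then a character sum, and freeness holds because a sum of $m$ matrices of rank at most one cannot have rank $2m$. For strong solidity, we observe that the left and right creation operators $L,R$ of the constant function $1 \in H_\nu$ satisfy
$$L^* R - R L^* = \rho(\nu) \, e_A \; ,$$
where $\rho$ is the right regular representation and $e_A$ is the projection onto $L^2(K)$. The $c_0$ condition says precisely that this commutator is compact. Strong solidity then follows from the criterion that we prove in Section \ref{sec.solid}. The resulting proof of Theorem \ref{thm.B} ends in Section \ref{sec.B}. It does not use Theorem \ref{thm.A}, intertwining-by-bimodules, malleable deformations or amalgamated free products.

The criterion in Section \ref{sec.solid} is a variant of known results, see \cite[Theorem A]{Is12} and \cite{DP23}. Its proof combines the weak compactness argument of Ozawa and Popa \cite[Theorem 3.5]{OP07} with the central state argument that Boutonnet and Carderi \cite[Section 3]{BC14} gave for biexact groups. Compact commutators of creation operators were used to prove solidity in \cite{Sh03}. Closely related biexactness results for amalgamated free products, based on Toeplitz--Pimsner algebras, appear in \cite{TY25}, see also \cite{KY26}. The factor $M$, the idea of using a projective limit of finite groups, and the proof that $A$ is an $s$-MASA are taken from \cite{KV16}.

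Section \ref{sec.A} contains a short proof of Theorem \ref{thm.A}. In that generality we do use \cite[Theorem A]{Va13}, as is done in \cite{KV16}. But one reflection replaces the deformation, and we need neither the maximal amenability theorem nor the finite index and spectral measure arguments of \cite{KV16}. We do not reprove the additional results in \cite[Theorems 5.1 and 6.1]{KV16}.

\section{Preliminaries}

We recall the construction of \cite{Sh97}. A symmetric $A$-bimodule is a Hilbert $A$-bimodule $H$ with an anti-unitary involution $J$ such that $J(a \xi b) = b^* (J\xi) a^*$. Let $\cH \subset H$ be the dense subspace of vectors that are left and right bounded. A right bounded vector $\xi$ defines the creation operator $\ell(\xi) : \eta \mapsto \xi \ot_A \eta$ on the Fock space $L^2(A) \oplus \bigoplus_{n \geq 1} H^{\ot_A n}$, and $\ell(\xi)^* \ell(\eta) = \langle \xi,\eta \rangle_A \in A$. The algebra $M = \Gamma(H,J,A,\tau)''$ is generated by $A$ and the operators $W(\xi) = \ell(\xi) + \ell(J\xi)^*$, $\xi \in \cH$.

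The vector $\Om = 1 \in L^2(A)$ defines a faithful trace $\tau$ on $M$ and identifies $L^2(M)$ with the Fock space. The canonical conjugation of $L^2(M)$, still denoted by $J$, reverses tensors and applies $J$ to each factor. Together with $A$, the Wick products
\begin{equation}\label{eq.wick}
W(\xi_1,\ldots,\xi_n) = \sum_{k=0}^n \ell(\xi_1) \cdots \ell(\xi_k) \, \ell(J\xi_{k+1})^* \cdots \ell(J\xi_n)^* \; , \quad \xi_j \in \cH \; ,
\end{equation}
span a weakly dense $*$-subalgebra of $M$.

We abbreviate ``unital completely positive'' to u.c.p. The proof of Theorem \ref{thm.B} uses the following classical results.

\begin{itemize}
\item[(F1)] A tracial von Neumann algebra $Q \subset B(\cK)$ is amenable if and only if it is semidiscrete \cite{Co75}. In that case, the multiplication map $Q' \ot_{\rm alg} Q \to B(\cK)$ is continuous for the minimal tensor norm \cite[Theorem 3.8.5]{BO08}.

\item[(F2)] The Toeplitz--Pimsner algebra of a C$^*$-correspondence over a nuclear C$^*$-algebra is nuclear \cite[Theorem 4.6.25]{BO08}.

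\item[(F3)] If $\ell_j$ are isometries with orthogonal ranges and $\Om$ is a unit vector with $\ell_j^* \Om = 0$ for all $j$, then the $\ell_j + \ell_j^*$ are free semicircular elements for the vector state of $\Om$ \cite{Vo83}.

\item[(F4)] For $0 < t < 1$, the formula $u_g \mapsto t^{|g|} u_g$ defines a normal u.c.p.\ map on $L(\F_n)$ \cite{Ha78}. The cb-norm of the projection of $L(\F_n)$ onto the span of the words of length $k$ grows at most linearly in $k$ \cite[Section 12.3]{BO08}.
\end{itemize}

\section{Compact commutators and strong solidity}\label{sec.solid}

In this section, $(M,\tau)$ is any tracial von Neumann algebra.

\begin{theorem}\label{thm.criterion}
Let $\cT \subset B(L^2(M))$ be a unital nuclear C$^*$-subalgebra that commutes with $J \cT J$ modulo the compact operators. Assume that there is a net of trace preserving u.c.p.\ maps $\vphi_i : M \to M \cap \cT$ such that $\|\vphi_i(x) - x\|_2 \to 0$ for all $x \in M$, and such that each $\vphi_i$ is a cb-norm limit of normal finite rank maps $M \to M$. Then $M$ is strongly solid.
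\end{theorem}

\begin{proof}
Let $B \subset M$ be diffuse and amenable, and put $P = \cN_M(B)''$. We write $\bar{x} = JxJ$ and $\bar{Q} = JQJ$. If $Q \subset M$ is amenable, then by (F1) the formula
$$\om_i(x \ot \bar{y}) = \tau(\vphi_i(x) y^*)$$
defines a state on $M \ot_{\min} \bar{Q}$. By the last assumption on $\vphi_i$, this state is a norm limit of finite sums of products of normal functionals. So it extends to a normal state on $M \ovt \bar{Q}$.

For $u \in \cN_M(B)$, we may take $Q = (B \cup \{u\})''$. This algebra is amenable, as one sees by averaging a $B$-central state extending $\tau$ over the powers of $u$. Since $\om_i(u \ot \bar{u}) \to 1$, we have $\|\om_i \circ \Ad(u \ot \bar{u}) - \om_i\| \to 0$ on $M \ovt \bar{Q}$, and hence on $M \ovt \bar{B}$.

Let $\xi_i \in L^2(M) \ot L^2(\bar{B})$ be the square root of the density of $\om_i$ on $M \ovt \bar{B}$. On this Hilbert space, the automorphism $\Ad(u \ot \bar{u})$ induces a unitary of the form $u \bar{u} \ot V_u$. The Powers--St{\o}rmer inequality gives $\|(u \bar{u} \ot V_u)\xi_i - \xi_i\| \to 0$. For $b \in \cU(B)$, the convergence $\om_i(b \ot \bar{b}) \to 1$ means that $\|(b \ot \bar{b})\xi_i - \xi_i\| \to 0$. So any weak$^*$ limit point $\om$ of the states $T \mapsto \langle (T \ot 1)\xi_i,\xi_i \rangle$ on $B(L^2(M))$ satisfies
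\begin{equation}\label{eq.state}
\om(x) = \tau(x) \; , \quad \om(\bar{x}) = \tau(x^*) \; , \quad \om \circ \Ad(u \bar{u}) = \om \; , \quad \om \circ \Ad b = \om
\end{equation}
for all $x \in M$, $u \in \cN_M(B)$ and $b \in \cU(B)$. On the compact operators, $\om$ is given by a positive trace class operator that commutes with $B$. Since $B$ is diffuse, it has no nonzero finite dimensional invariant subspace. So $\om$ vanishes on the compact operators.

Put $\cD = C^*(M \cup \cT)$. Fix $u \in \cN_M(B)$ and write $y_i = \vphi_i(u)$. Every $T \in \cD$ commutes with $\bar{y}_i$ modulo the compact operators, so that $\om(\bar{y}_i T \bar{y}_i^*) = \om(T \bar{y}_i \bar{y}_i^*)$. Since $\|y_i - u\|_2 \to 0$, the second formula in \eqref{eq.state} and the Cauchy--Schwarz inequality give $\om(\bar{u} T \bar{u}^*) = \om(T)$. By the third formula, $\om(u T u^*) = \om(T)$ for all $T \in \cD$.

Thus, $\om(xT) = \om(Tx)$ for all $T \in \cD$ and all $x$ in the span of $\cN_M(B)$. By the Cauchy--Schwarz inequality, the same holds for all $x \in P$. For positive $T \in \cD$, the functional $x \mapsto \om(Tx)$ on $P$ therefore lies between $0$ and $\|T\| \, \tau$. So $\tau(E(T)x) = \om(Tx)$ defines a conditional expectation $E : \cD \to P$, and $E|_M = E_P$. The u.c.p.\ maps
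$$P \overset{\vphi_i}{\longrightarrow} \cT \overset{E}{\longrightarrow} P$$
factor through a nuclear C$^*$-algebra and converge to the identity pointwise in $\|\cdot\|_2$. Hence $P$ is semidiscrete, and thus amenable.
\end{proof}

\section{\boldmath Free subsets, $c_0$ measures and the proof of Theorem \ref{thm.B}}\label{sec.B}

We start with the existence statement.

\begin{theorem}\label{thm.measure}
There exist a second countable profinite group $K$, a closed free subset $F$ that topologically generates $K$, and a symmetric $c_0$ probability measure with support $F \cup F^{-1}$.
\end{theorem}

\begin{proof}
We define finite groups $K_n$ with probability measures $\sigma_n$, starting from $K_1 = \{e\}$. Let $p_n$ be the $n$-th prime. Let $V_n$ be the additive group of square matrices over $\Z/p_n\Z$ with rows and columns indexed by $K_n \times K_n \times \{1,2\}$. The permutations $(x,y,j) \mapsto (gx,gy,j)$ of this index set give a rank preserving action $\alpha$ of $K_n$ on $V_n$. Denote by $D(x,y) \in V_n$ the diagonal matrix with entry $1$ at the indices $(x,y,1)$ and $(x,y,2)$, and $0$ elsewhere. Note that $\alpha_g(D(x,y)) = D(gx,gy)$.

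Put $K_{n+1} = V_n \rtimes_\alpha K_n$ and let $\sigma_{n+1}$ be the distribution of
\begin{equation}\label{eq.step}
(v w^t + D(e,g) \, , \, g) = (v w^t , e) \, (D(e,g),g) \; ,
\end{equation}
where $g,v,w$ are independent, $g$ has distribution $\sigma_n$, and $v,w$ are uniformly distributed column vectors. Let $(K,\sigma)$ be the projective limit of the $(K_n,\sigma_n)$ and let $F$ be the support of $\sigma$. We prove that $\sigma$ is $c_0$, and that $F$ is free and topologically generates $K$. The average of $\sigma$ and its image under inversion is then the required measure.

{\bf The measure $\sigma$ is $c_0$.} A nontrivial character of $V_n$ has the form $\chi(X) = \exp(2\pi i \Tr(CX)/p_n)$ with $C \neq 0$. Since $\Tr(C v w^t) = w^t C v$, averaging first over $w$ gives
$$\mathbb{E}\bigl(\chi(v w^t)\bigr) = \mathbb{P}(Cv = 0) \leq 1/p_n \; .$$
Let $\pi$ be a nontrivial irreducible representation of $K$. There is a unique $n$ such that $\pi$ factors through $K_{n+1}$ but not through $K_n$. Because $V_n$ is normal in $K_{n+1}$, there are no nonzero $V_n$-invariant vectors. The factorization \eqref{eq.step} thus gives $\|\pi(\sigma)\| \leq 1/p_n$. Only finitely many $\pi$ correspond to each $n$, so $\lambda(\sigma)$ is compact. We also get that $\lambda(\sigma)$ has norm at most $1/2$ on $L^2(K) \ominus \C 1$. So all $\lambda(F)$-invariant functions are constant and $F$ topologically generates $K$.

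{\bf The set $F$ is free.} Otherwise, take a nonempty reduced relation $g_1^{\eps_1} \cdots g_m^{\eps_m} = e$ of minimal length, with $g_j \in F$ and $\eps_j = \pm 1$. Put $x_0 = e$ and $x_j = g_1^{\eps_1} \cdots g_j^{\eps_j}$. Define the oriented edges $a_j = (x_{j-1},x_j)$ if $\eps_j = 1$ and $a_j = (x_j,x_{j-1})$ if $\eps_j = -1$.

These edges are distinct. Indeed, assume that $a_i = a_j$ with $i < j$. Then $g_i = g_j$. If $\eps_i = \eps_j$, then $x_i = x_j$, which gives a shorter relation. If $\eps_i = -\eps_j$, then $x_i = x_{j-1}$. Minimality forces $j = i+1$, so that the word is not reduced.

Take $n$ such that the $a_j$ remain distinct in $K_n \times K_n$, and use the same notation for images in $K_n$. The image of $g_j$ in $K_{n+1}$ has the form \eqref{eq.step}. Up to a matrix of rank at most one, the $V_n$-component of $g_j$ is therefore $D(e,g_j)$, and that of $g_j^{-1}$ is $-D(g_j^{-1},e)$. In the product, the $j$-th component gets translated by $\alpha_{x_{j-1}}$. So the $V_n$-component of our relation reads
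$$\sum_{j=1}^m \eps_j D(a_j) + \sum_{j=1}^m Z_j = 0 \quad\text{with}\quad \operatorname{rank} Z_j \leq 1 \; .$$
The first sum has rank $2m$ and the second has rank at most $m$, which is absurd.
\end{proof}

For the rest of this section, fix any $K,F,\nu$ as in Theorem \ref{thm.B} and put $M = \Gamma(H_\nu,J,A,\mu)''$. The measure $\nu$ has no atoms. Indeed, an atom of mass $c > 0$ gives $\|\lambda(\nu) f\|_2 \geq c \|f\|_2$ for all $f \geq 0$. Since $K$ is infinite, $L^2(K)$ contains an orthonormal sequence of nonnegative functions, and this contradicts compactness.

Let $\mu_n$ be the distribution of the random path $(x_0,\ldots,x_n)$ in which $x_0$ has distribution $\mu$, the increments $x_{j-1}^{-1} x_j$ have distribution $\nu$, and these $n+1$ variables are independent. For $n=1$ this agrees with \eqref{eq.Hnu}, because $\nu$ is symmetric. The Fock space becomes
$$L^2(M) = \bigoplus_{n \geq 0} L^2(K^{n+1},\mu_n) \quad\text{with}\quad (\ell(\xi)\eta)(x_0,\ldots,x_{n+1}) = \xi(x_0,x_1) \, \eta(x_1,\ldots,x_{n+1}) \; .$$
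Here $A$ acts on the left through the first point of a path and on the right through the last point. The operator $J$ reverses paths and takes complex conjugates.

Put $L = \ell(1)$ and $\cT = C^*(C(K) \cup \{L\})$. Since $\ell(f \ot g) = f L g$ and $\|\ell(\xi)\| \leq \|\xi\|_\infty$, we have $\ell(\xi) \in \cT$ for all $\xi \in C(K \times K)$. The next two lemmas verify the assumptions of Theorem \ref{thm.criterion}.

\begin{lemma}\label{lem.toeplitz}
The C$^*$-algebra $\cT$ is nuclear and commutes with $J \cT J$ modulo the compact operators.
\end{lemma}

\begin{proof}
The inner product $\langle \xi,\eta \rangle_A(x) = \int \overline{\xi(xy,x)} \, \eta(xy,x) \, d\nu(y)$ on $C(K \times K)$ takes values in $C(K)$. By separation and completion we get a C$^*$-correspondence over $C(K)$, and $\cT$ is its Toeplitz--Pimsner algebra. So $\cT$ is nuclear by (F2).

Put $R = JLJ$. For $\eta \in L^2(K^{n+1},\mu_n)$, we have
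\begin{gather*}
(L\eta)(x_0,\ldots,x_{n+1}) = \eta(x_1,\ldots,x_{n+1}) \; , \qquad (R\eta)(x_0,\ldots,x_{n+1}) = \eta(x_0,\ldots,x_n) \; , \\
(L^*\eta)(x_0,\ldots,x_{n-1}) = \int_K \eta(x_0 y,x_0,\ldots,x_{n-1}) \, d\nu(y) \quad\text{if}\;\; n \geq 1 \; ,
\end{gather*}
while $L^*\eta = 0$ if $n = 0$. So $L$ commutes with $R$ and $JAJ$, and $A$ commutes with $R$ and $JAJ$. Moreover, $L^* R$ and $R L^*$ agree on all summands with $n \geq 1$. For $n = 0$, we find $RL^*\eta = 0$ and $(L^* R \eta)(x) = \int \eta(xy) \, d\nu(y)$. Thus $L^*R - RL^* = \rho(\nu) e_A$. This operator is compact, because $\rho(\nu)$ is unitarily equivalent with $\lambda(\nu)$.
\end{proof}

The following proof adapts the usual way of passing approximation properties to crossed products by amenable groups, see \cite{AD95}.

\begin{lemma}\label{lem.approx}
The algebra $M$ contains a copy of $L(\F_\infty)$, and there are maps $\vphi_i : M \to M \cap \cT$ as in Theorem \ref{thm.criterion}.
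\end{lemma}

\begin{proof}
The continuous functions $\zeta$ on $K$ with $\zeta(y^{-1}) = \overline{\zeta(y)}$ have real inner products in the infinite dimensional space $L^2(K,\nu)$, and their complex span is dense. Choose an orthonormal basis $(\zeta_j)_{j \geq 1}$ consisting of such functions and put $\xi_j(x_0,x_1) = \zeta_j(x_0^{-1}x_1)$. Then $J\xi_j = \xi_j$, and the $\ell(\xi_j)$ are isometries with orthogonal ranges. By (F3), the elements $W(\xi_j) \in M \cap \cT$ are free and semicircular. Denoting by $\Phi$ their continuous distribution function, the elements $\exp(2\pi i \, \Phi(W(\xi_j)))$ are free Haar unitaries in $M \cap \cT$. They identify $N = \{W(\xi_j) \mid j \geq 1\}''$ with $L(\F_\infty)$ in such a way that $C^*_r(\F_\infty) \subset \cT$.

Define $\psi_n : N \to N$ by $\psi_n(u_g) = e^{-|g|/n} u_g$ if $g \in \F_n$, and $\psi_n(u_g) = 0$ otherwise. By (F4), $\psi_n$ is a trace preserving u.c.p.\ map and is a cb-norm limit of normal finite rank maps with values in $C^*_r(\F_\infty)$. Also, $\psi_n \to \id$ pointwise in $\|\cdot\|_2$.

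Left translation of paths implements a continuous trace preserving action $\gamma$ of $K$ on $M$, with $\gamma_k(a)(x) = a(k^{-1}x)$ for $a \in A$. The invariant vectors in $L^2(M)$ are the functions of the increments. They are spanned by the vectors $\ell(\xi_{j_1}) \cdots \ell(\xi_{j_n})\Om$, $n \geq 0$, and so is $L^2(N)$. Hence $E_N = \int \gamma_k \, d\mu(k)$. In particular, $E_N(a) = \tau(a) 1$ for $a \in A$.

Let $h$ be a coefficient of a finite dimensional representation of $K$, with $\|h\|_2 = 1$. We can write $h(x z^{-1}) = \sum_{r=1}^d f_r(x) g_r(z)$ with $f_r,g_r \in C(K)$. Then $\sum_r f_r \gamma_k(g_r) = h(k) 1$, so that for all $x \in M$,
$$\vphi_h(x) := \int_K |h(k)|^2 \, \gamma_k(x) \, d\mu(k) = \sum_{r,s=1}^d f_r \, E_N(g_r x g_s^*) \, f_s^* \; .$$
Define the completely positive map
$$\vphi_{h,n} : M \to M \cap \cT : \vphi_{h,n}(x) = \sum_{r,s=1}^d f_r \, \psi_n\bigl(E_N(g_r x g_s^*)\bigr) \, f_s^* \; .$$
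It is a cb-norm limit of normal finite rank maps. Since the $E_N(g_r g_s^*)$ are scalars, we have $\vphi_{h,n}(1) = \vphi_h(1) = 1$. Since $\tau(f_r y f_s^*) = \tau(f_s^* f_r) \tau(y)$ for $y \in N$, we have $\tau \circ \vphi_{h,n} = \tau \circ \vphi_h = \tau$. Pointwise in $\|\cdot\|_2$, we have $\vphi_{h,n} \to \vphi_h$ as $n \to \infty$, and $\vphi_h \to \id$ as $|h|^2 \, d\mu$ concentrates at $e$. Such functions $h$ exist by the Peter--Weyl theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Existence was proved in Theorem \ref{thm.measure}. By Lemmas \ref{lem.toeplitz} and \ref{lem.approx} and Theorem \ref{thm.criterion}, $M$ is nonamenable and strongly solid.

Write $L^2(M) = L^2(X)$, where $X$ is the disjoint union of the spaces $(K^{n+1},\mu_n)$. Since $\nu$ has no atoms, the increments of almost every path form a reduced word in $F \cup F^{-1}$. Since $F$ is free, such a path, including its length, is determined by its two endpoints. So the endpoint map $X \to K \times K$ is injective on a conull Borel set, and $A \vee JAJ = L^\infty(X)$. Any nowhere vanishing function in $L^2(X)$ is then a cyclic vector for the $A$-bimodule $L^2(M)$. An $A$-central vector is supported on the paths with equal endpoints, and almost all of these have length $0$. So $A' \cap M = A$, and $A$ is an $s$-MASA.

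Finally, let $a \in \cZ(M) \subset A$. Since $a$ commutes with $L + L^*$, we get $a(xy) = a(x)$ for $\mu \times \nu$-almost every $(x,y)$. The closed subgroup $\{y \in K \mid \rho(y) a = a\}$ thus contains $F$ and equals $K$. So $a$ is constant and $M$ is a II$_1$ factor.
\end{proof}

\section{Absence of Cartan subalgebras and the proof of Theorem \ref{thm.A}}\label{sec.A}

This section is independent of the previous two. Fix an arbitrary symmetric $A$-bimodule $(H,J)$ and put $M = \Gamma(H,J,A,\tau)''$.

A $B$-$A$-bimodule $\cK$ is \emph{left weakly mixing} if some net $b_i \in \cU(B)$ satisfies $\|\langle b_i \xi,\eta \rangle_A\|_2 \to 0$ for all right bounded $\xi,\eta \in \cK$. It suffices to check this on a total set of right bounded vectors. Equivalently, $\cK$ has no nonzero subbimodule of finite right $A$-dimension \cite{Po03,PS12,Bo14}. One calls $\cK$ \emph{left mixing} if every weakly null net in $\cU(B)$ has the above property. For symmetric bimodules, the word ``left'' is dropped. Computing on elementary tensors gives, for every $A$-$Q$-bimodule $\cL$,
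\begin{equation}\label{eq.wm}
\text{$\cK$ is left weakly mixing} \quad\Longrightarrow\quad \text{$\cK \ot_A \cL$ is left weakly mixing.}
\end{equation}

For von Neumann subalgebras $B \subset zMz$ and $Q \subset M$, Popa's relation $B \prec_M Q$ means that the $B$-$Q$-bimodule $zL^2(M)$ is not left weakly mixing. By \cite[Theorem 2.1]{Po03}, it holds if and only if there are projections $e \in B$ and $p \in Q$, a normal unital $*$-homomorphism $\theta : eBe \to pQp$ and a nonzero partial isometry $v \in eMp$ such that
\begin{equation}\label{eq.intertwine}
b v = v \theta(b) \quad\text{for all}\;\; b \in eBe \; .
\end{equation}
When $B \subset M$ is maximal abelian, one can choose $\theta(Be)$ maximal abelian in $pQp$. This is \cite[Lemma 1.5]{Io11}, whose proof does not need separability. Following \cite{OP07}, $B$ is \emph{amenable relative to} $A$ if $z \langle M,e_A \rangle z$ has a $B$-central positive functional that equals $\tau$ on $zMz$. When $A$ is amenable, this is equivalent with amenability of $B$.

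Theorem \ref{thm.A} follows from three lemmas, which we prove afterwards.

\begin{lemma}\label{lem.dichotomy}
If $B \subset zMz$ is amenable and $B \not\prec_M A$, then $\cN_{zMz}(B)''$ is amenable relative to $A$.
\end{lemma}

\begin{lemma}\label{lem.nonamenable}
If $H$ is nonzero and weakly mixing, then $M$ is not amenable relative to $A$.
\end{lemma}

\begin{lemma}\label{lem.cartan}
If $H$ is weakly mixing with faithful left action, then no Cartan subalgebra $B \subset M$ satisfies $B \prec_M A$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm.A}]
The three lemmas together exclude Cartan subalgebras.

Assume also that $H$ is mixing and $A$ is amenable. Note that $A$ is diffuse, because a finite dimensional direct summand of $A$ would give a nonzero subbimodule of $H$ of finite $A$-dimension. Let $B \subset M$ be diffuse and amenable, and suppose that $P = \cN_M(B)''$ is not amenable. Take a nonzero projection $z \in \cZ(P)$ such that $Pz$ has no nonzero amenable corner. By Lemma \ref{lem.dichotomy}, $Bz \prec_M A$. Take $e \in Bz$ and $p,\theta,v$ as in \eqref{eq.intertwine}.

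Let $\cL \subset zL^2(M)$ be the closed span of all $B$-$A$-subbimodules of finite $A$-dimension. It is invariant under $\cN_M(B)$, and hence under $P$. It contains $v$, because $Bez'$ is a finitely generated right $eBe$-module for projections $z' \in \cZ(B)$ arbitrarily close to $1$. The diffuse algebra $\theta(eBe) \oplus (1-p)A(1-p)$ contains a weakly null sequence of unitaries. By mixing and \eqref{eq.wm}, the $\theta(eBe)$-$A$-bimodule $p(L^2(M) \ominus L^2(A)) = pH \ot_A L^2(M)$ is left weakly mixing. Therefore $v^* \cL \subset L^2(A)$, and $v^* P v \subset A$. Since $vv^* \in e(B' \cap M) \subset Pz$, the corner $vv^* P vv^* \cong v^* P v$ of $Pz$ is amenable. This is a contradiction.
\end{proof}

\subsection*{Proof of Lemma \ref{lem.dichotomy}}

We use the following case of \cite[Theorem A]{Va13}. If $\cM = M_1 *_A M_2$ is a tracial amalgamated free product and $B \subset z \cM z$ is amenable, then $B \prec_\cM A$, or $\cN_{z\cM z}(B)'' \prec_\cM M_j$ for some $j$, or $\cN_{z \cM z}(B)''$ is amenable relative to $A$ inside $\cM$.

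\begin{proof}
As in \cite{KV16}, let $\cM$ be the algebra associated with $H \oplus H$, with $M \subset \cM$ given by $H \oplus 0$. By \cite[Proposition 2.17]{Sh97}, we have $\cM = M *_A M$. We also have $\cM = M_1 *_A M_2$, where $M_1$ and $M_2$ are given by the diagonal and the antidiagonal of $H \oplus H$. Popa's reflection $\beta \in \operatorname{Aut}(\cM)$, induced by $1 \oplus (-1)$, fixes $M$ pointwise and exchanges $M_1$ and $M_2$.

Decomposing into reduced words, the $M$-$A$-bimodule $L^2(\cM)$ and the $M$-$M$-bimodule $L^2(\cM) \ominus L^2(M)$ both have the form $L^2(M) \ot_A \cL$. So \eqref{eq.wm} implies that for every nonzero projection $e \in B$,
\begin{equation}\label{eq.control}
eBe \not\prec_\cM A \quad\text{and}\quad (eBe)' \cap e \cM e \subset M \; .
\end{equation}
The first decomposition also gives a unital $*$-homomorphism $\langle M,e_A \rangle \to \langle \cM,e_A \rangle$ that is the identity on $M$. So for subalgebras of $zMz$, amenability relative to $A$ inside $\cM$ implies the same inside $M$. By \cite[Theorem A]{Va13} and the symmetry $\beta$, it remains to prove that $B \not\prec_\cM M_1$.

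Otherwise, take $e,p,\theta,v$ as in \eqref{eq.intertwine} for $M_1 \subset \cM$. We may assume that $d = E_{M_1}(v^*v)$ has support $p$. We have
$$E_A(x \, \theta(b) \, d y) = E_A(x v^* b v y) \quad\text{for all}\;\; x,y \in M_1 \; , \; b \in eBe \; .$$
By \eqref{eq.control}, the $\theta(eBe)$-$A$-bimodule $pL^2(M_1)$ is thus left weakly mixing. The $M_1$-$M_2$-bimodule $L^2(\cM)$ has the form $L^2(M_1) \ot_A \cL$, so $pL^2(\cM)$ is left weakly mixing as a $\theta(eBe)$-$M_2$-bimodule. The element $w = v^* \beta(v)$ satisfies $\theta(b) w = w \beta(\theta(b))$, and hence $w = 0$. But $vv^* \in M$ by \eqref{eq.control}, so that $v w = \beta(vv^*v) \neq 0$.
\end{proof}

\subsection*{Proof of Lemma \ref{lem.nonamenable}}

Denote by $\Tr$ the canonical trace on the commutant of the right $A$-action on $H$. It satisfies $\Tr(\ell(\xi)\ell(\eta)^*|_H) = \langle \xi,\eta \rangle$, and the trace of a projection is the right $A$-dimension of its range.

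\begin{proof}
Assume that $\om$ is an $M$-central state on $\langle M,e_A \rangle$ extending $\tau$. For $\xi = J\xi \in \cH$, we have
$$0 = \om\bigl(W(\xi)\ell(\xi) - \ell(\xi)W(\xi)\bigr) = \|\xi\|^2 - \om(\ell(\xi)\ell(\xi)^*) \; .$$
Splitting vectors into real and imaginary parts, we see that the positive form $(\xi,\eta) \mapsto \om(\ell(\xi)\ell(\eta)^*)$ on $\cH$ is bounded and nonzero. Write it as $\langle T\xi,\eta \rangle$. The operator $T$ is right $A$-linear by construction, and left $A$-linear because $\om$ is $A$-central.

The operators $\ell(\xi)\ell(\eta)^*|_H$ with $\xi,\eta \in \cH$ span a weakly dense $*$-subalgebra of the commutant of the right $A$-action. For $X$ in this subalgebra,
$$\Tr(X^* T X) = \om(XX^* \ot_A 1) \leq \|X\|^2 \; ,$$
where $XX^* \ot_A 1$ acts on $H \ot_A L^2(M) \subset L^2(M)$. By Kaplansky's density theorem, $\Tr(T) \leq 1$. A suitable spectral subspace of $T$ is then a nonzero subbimodule of finite dimension, contradicting weak mixing.
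\end{proof}

\subsection*{Proof of Lemma \ref{lem.cartan}}

The reduction to a subalgebra $D \subset pAp$, the case distinction and the vectors $t_Y$ below follow \cite[Section 6]{KV16}. We conclude in both cases with one asymptotic orthogonality argument, in the spirit of \cite{Po83}.

\begin{proof}
Assume that $B \prec_M A$. Choose \eqref{eq.intertwine} such that $D = \theta(Be)$ is maximal abelian in $pAp$. The projection $q = v^*v$ commutes with $D$, and $Dq = v^* B v$ is a Cartan subalgebra of $qMq$. We have $d := E_A(q) \in D$. After cutting down with a spectral projection of $d$, we may assume that $d \geq \eps p$ for some $\eps > 0$.

{\bf Claim.} There is a net of vectors $\zeta_i = J\zeta_i \in p(H \ot_A H)p$ with the following properties.
\begin{enumerate}
\item We have $\lim_i \|\zeta_i\| > 0$, while $\|\ell(\eta)^* \zeta_i\| \to 0$ for all $\eta \in \cH$.
\item For every $\delta > 0$, all $\zeta_i$ lie within distance $\delta$ of a single operator norm bounded subset of $M$.
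\item We have $q \zeta_i q = c_i q$ for some $c_i \in D$.
\end{enumerate}

Assume the claim. If $x,y$ are Wick products or elements of $A$, then \eqref{eq.wick} and property 1 give $\|x \zeta_i y - x\Om \ot_A \zeta_i \ot_A y\Om\| \to 0$. Comparing tensor lengths, we get
$$\|E_A(x \zeta_i y)\|_2 \to 0 \quad\text{and}\quad \langle x \zeta_i y - E_A(x) \zeta_i E_A(y) \, , \, \zeta_i \rangle \to 0 \; .$$
By property 2 and Kaplansky's density theorem, both limits hold for all $x,y \in M$. Take $x = y = q$. The first limit says that $\|c_i d\|_2 \to 0$, so that $\|q \zeta_i q\| \to 0$. The second then gives $\eps^2 \|\zeta_i\|^2 \leq \langle d \zeta_i d,\zeta_i \rangle \to 0$, contradicting property 1.

It remains to prove the claim. Let $Y \subset pH$ be a $D$-$A$-subbimodule that is finitely generated over $A$. The projection of $H$ onto $Y$ can be written as $P_Y = \sum_{k=1}^n \ell(\xi_k)\ell(\xi_k)^*|_H$ with right bounded vectors $\xi_k \in Y$. Since $P_Y$ commutes with the maximal abelian subalgebra $D$, there is a positive $\Delta_Y \in L^1(D)$ such that
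\begin{equation}\label{eq.Delta}
\sum_k \langle a \xi_k,\xi_k \rangle = \Tr(a P_Y) = \tau(a \Delta_Y) \quad\text{for all}\;\; a \in pAp \; .
\end{equation}
Choose a maximal orthogonal family of such subbimodules with bounded $\Delta_Y$, and let $H_0$ be its orthogonal complement in $pH$. Every nonzero subbimodule of finite $A$-dimension can be cut down, by projections in $D$ and $\cZ(A)$, to a nonzero one of this kind. So the $D$-$A$-bimodule $H_0$ is left weakly mixing.

{\bf The case $H_0 \neq \{0\}$.} Take a nonzero right bounded vector $\xi \in H_0$ and a net $b_i \in \cU(D)$ witnessing weak mixing. Put $\zeta_i = b_i (\xi \ot_A J\xi) b_i^*$. Property 2 is clear. Property 1 holds because $\xi \ot_A J\xi \neq 0$ and $\|\ell(\eta)^* \zeta_i\| = \|\langle \eta, b_i \xi \rangle_A \, J\xi\| \to 0$. By \eqref{eq.wm}, the $D$-$D$-bimodule $H_0 \ot_A Hp$ is left weakly mixing. It is thus orthogonal to $uD$ for every $u \in \cN_{qMq}(Dq)$, and hence to $L^2(qMq)$. So $q \zeta_i q = 0$.

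{\bf The case $H_0 = \{0\}$.} Let $Y$ run through the finite direct sums of members of our family. For every nonzero projection $f \in D$, we have $\sup_Y \tau(f \Delta_Y) = \dim_A(fH) = \infty$. Indeed, if $\dim_A(fH) < \infty$, then $\dim_A(zH) < \infty$ for some nonzero projection $z \in \cZ(A)$, which faithfulness and weak mixing exclude. Therefore, the elements $a_Y = (p + \Delta_Y)^{-1/2} \in D$ decrease strongly to $0$.

Since $\Delta_Y$ is bounded, \eqref{eq.Delta} shows that $\xi_k \in \cH$. The vector $t_Y = \sum_k \xi_k \ot_A J\xi_k$ satisfies $Jt_Y = t_Y$ and $\ell(\eta)^* t_Y = J(P_Y \eta)$ for all $\eta \in \cH$. It follows that $t_Y$ is $D$-central and that $\langle t_Y,t_Y \rangle_A = \sum_k \langle J\xi_k,J\xi_k \rangle_A = \Delta_Y$. Put $\zeta_Y = a_Y t_Y$. Then
$$\|\zeta_Y\|^2 = \tau(p - a_Y^2) \to \tau(p) \quad\text{and}\quad \|\ell(\eta)^* \zeta_Y\| \leq \|a_Y \eta\| \to 0 \; ,$$
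which is property 1. Finally, $\zeta_Y = S_Y \Om$, where
$$S_Y = a_Y \sum_k W(\xi_k,J\xi_k) = \ell(\zeta_Y) + (a_Y P_Y \ot_A 1) + \ell(\zeta_Y)^*$$
is an element of $D' \cap pMp$ of norm at most $3$. This gives property 2. It also gives property 3, because $Dq$ is maximal abelian in $qMq$.
\end{proof}

\noindent{\small{\bf Note on Theorem \ref{thm.measure}.} Recording the edges of a path in the abelian part of a semidirect product is the idea of the Magnus embedding: W. Magnus, On a theorem of Marshall Hall. {\it Ann. of Math.} {\bf 40} (1939), 764--768.}

\end{document}
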